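\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Strong Consensus in the Deffuant Model on Integer Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
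\maketitle

\begin{abstract}
We study the Deffuant model on $\Z^d$, in which neighbors move their opinions towards each other at Poisson times, provided that these opinions differ by at most $\theta$. The initial opinions are stationary, ergodic, and within distance $M<\theta$ of their mean. For uniform opinions on $[0,1]$ this is the range $\theta>1/2$ in which consensus is conjectured. We prove that weak consensus implies strong consensus: if the differences between neighbors tend to zero, then every opinion converges almost surely to the initial mean. This settles, on $\Z^d$ and throughout this range, a problem posed by H\"aggstr\"om and Hirscher.

For independent initial opinions, we show that consensus is approached at rate at least $t^{-d/4+o(1)}$. For uniform opinions, we obtain strong consensus in every dimension whenever $\theta\ge3/4$, where only weak consensus was known, and also whenever $\theta>1/2+C/d$, with $C$ independent of $d$.
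\end{abstract}

\section{Introduction}
Bounded-confidence dynamics describe agents who are influenced only by opinions close to their own. In the model of Deffuant, Neau, Amblard, and Weisbuch~\cite{Deffuant}, the agents occupy the vertices of a graph, and two neighbors who meet compromise if their opinions differ by at most a threshold $\theta$. For independent uniform opinions on $[0,1]$, simulations suggest that consensus is reached when $\theta>1/2$ and fails when $\theta<1/2$, largely regardless of the graph~\cite{Deffuant,Fortunato}.

\medskip

Lanchier~\cite{Lanchier} confirmed this prediction on $\Z$. H\"aggstr\"om~\cite{Haggstrom} gave a second proof, which shows that for $\theta>1/2$ every opinion converges almost surely to $1/2$. His argument finds vertices whose opinions stay near the mean whatever the order of the interactions. Such vertices are a one-dimensional phenomenon, as the results of~\cite{Water} show.

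\medskip

On $\Z^d$ with $d\ge2$, H\"aggstr\"om and Hirscher~\cite{HH} used an energy argument to prove \emph{weak consensus} for $\theta>3/4$: the differences between neighbors tend to zero. This leaves open whether the opinions themselves converge, a property called \emph{strong consensus}. They posed the problem of whether weak consensus can occur without strong consensus. Gantert, Heydenreich, and Hirscher~\cite{GHH} returned to this question and showed that, in the sense of convergence in probability, the two notions do differ for circle-valued opinions on $\Z$.

\medskip

Subsequent progress concerns the linear averaging process, in which there is no threshold. On infinite graphs of bounded degree, Gantert and Vilkas~\cite{GV} proved convergence in $L^2$. Elboim, Peres, and Peretz~\cite{EPP} proved almost sure convergence under a moment assumption, together with an $O(\log^2n)$ bound on the time to approximate consensus on $n$ vertices. In the linear process an opinion is an average of the initial opinions with weights independent of them, and a threshold destroys this independence. To our knowledge, strong consensus for uniform opinions was not known for any $\theta<1$ and any $d\ge2$.

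\medskip

Our use of exponential moments parallels the work of Kraizberg~\cite{Kraizberg} on averaging with load arrivals. He controls a moment generating function by the exponential of a quadratic form, and propagates this control by a one-step inequality summed over all edges. In that inequality, the Dirichlet form released by averaging pays for every error term. His quadratic form is evaluated on a dual test vector. Since the Deffuant model has no linear dual, we run a one-step argument on a weighted quadratic form of the configuration itself, truncated at a rising level in the manner of De Giorgi~\cite{DeGiorgi}. The truncation makes the blocked edges harmless.

\medskip

This gives a local tail bound: a region that is close to constant in mean square becomes close to constant pointwise. Combining it with a covering argument, of the kind used in partial regularity theory~\cite{CKN}, we show that weak and strong consensus coincide on $\Z^d$ whenever $\theta$ exceeds the largest initial distance from the mean. We then derive rates of convergence, treat large tori, and show that in high dimension consensus holds down to within $O(1/d)$ of the conjectured threshold. We do not prove that the threshold equals $1/2$.

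\section{Main Results}

Write $|x|$ for the $\ell_1$-norm of $x\in\Z^d$, and $\mathbf e_1,\dots,\mathbf e_d$ for the unit vectors. For an edge $e=\{x,y\}$, arbitrarily oriented, let $\nabla_ef=f(x)-f(y)$. Fix $\theta>0$ and $\mu\in(0,1/2]$, and give the edges independent Poisson clocks of rate one. An edge is \emph{open} at time $t$ if $|\nabla_e\eta_t|\le\theta$, and \emph{blocked} otherwise. When an open edge $\{x,y\}$ rings, its opinions $(u,w)$ are replaced by
\[
\bigl(u+\mu(w-u),\;w+\mu(u-w)\bigr).
\]
A ring of a blocked edge has no effect. The process reaches \emph{weak consensus} if almost surely $\nabla_e\eta_t\to0$ for every edge, and \emph{strong consensus} if almost surely all $\eta_t(x)$ converge to a common limit.

\medskip

Unless stated otherwise, $\eta_0$ is bounded, stationary and ergodic under translations, and independent of the clocks. Set
\[
m:=\E\eta_0(0),\qquad X_t:=\eta_t-m,\qquad M:=\operatorname{ess\,sup}|X_0(0)|,\qquad \eps:=\theta-M.
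\]
We assume throughout that $\eps>0$. For independent opinions on $\Z$, consensus fails when $\theta<M$~\cite{HH}.

\begin{remark}\label{rem:blocked}
Updates are convex combinations, so $|X_t|\le\theta-\eps$ at all times. Hence both endpoints of a blocked edge satisfy $|X_t|>\eps$. A function of the opinion that is constant on $\{u:|u|\ge\eps\}$ therefore has zero gradient along every blocked edge.
\end{remark}

For $r\ge1$, let $\pi_r$ be the probability measure on $\Z^d$ proportional to $\ee^{-|x|/r}$, and write $\pi_r(f)=\sum_x\pi_r(x)f(x)$. Our first result holds for deterministic initial configurations.

\begin{theorem}[Local tail bound]\label{thm:local}
Let $\eps\in(0,\theta]$, $a>0$ and $\gamma\in(0,1)$. There are $\delta>0$ and $C<\infty$, depending only on $d,\mu,\theta,\eps,a,\gamma$, such that for every $R\ge1$ and every deterministic $X_0$ with $\|X_0\|_\infty\le\theta-\eps$ and $\pi_R(X_0^2)\le\delta$,
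\[
\Pr\Bigl(\sup_{R^2\le t\le4R^2}|X_t(0)|>a\Bigr)\le C\exp(-R^{2\gamma}).
\]
\end{theorem}

The second result describes all possible long-time behaviors.

\begin{theorem}[Consensus or polarization]\label{thm:dichotomy}
Let $d\ge1$ and $\theta>M$. Exactly one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Almost surely, $\eta_t(x)\to m$ for every $x$.
\item Almost surely, every $x$ satisfies either $\liminf_tX_t(x)\ge\eps$ or $\limsup_tX_t(x)\le-\eps$, and vertices of both kinds exist.
\end{enumerate}
Alternative \textup{(a)} holds if and only if $\E|X_T(0)|<\eps$ for some $T\ge0$.
\end{theorem}

In case (b), some edge joins vertices of different kinds, and the difference along it stays away from zero. We thus have the following answer to the problem of~\cite{HH}.

\begin{corollary}\label{cor:weakstrong}
On $\Z^d$ with $\theta>M$, weak consensus and strong consensus are equivalent.
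\end{corollary}

When the initial opinions are independent, the convergence is quantitative.

\begin{theorem}[Rate of consensus]\label{thm:rate}
Let $d\ge2$, let the initial opinions be i.i.d., and suppose that $\theta>M$ and that weak consensus holds. For all $a>0$ and $\gamma\in(0,1)$ there is $C<\infty$ such that, for every $t\ge0$,
\[
\Pr\Bigl(\sup_{s\ge t}|\eta_s(0)-m|>a\Bigr)\le C\exp(-t^\gamma).
\]
Moreover, almost surely $|\eta_t(0)-m|\le t^{-d/4+o(1)}$ as $t\to\infty$.
\end{theorem}

The exponent $\gamma$ cannot in general exceed $1$, since with probability $\ee^{-2dt}$ no edge at the origin rings before time $t$. The exponent $d/4$ is that of the heat equation with independent initial data.

\medskip

Lanchier and Li~\cite{LanchierLi} bounded from below the probability of consensus on an arbitrary finite connected graph. On large tori we can show that this probability tends to one.

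\begin{corollary}\label{cor:torus}
Under the assumptions of Theorem~\ref{thm:rate}, run the model with the same parameters and initial law on $(\Z/L\Z)^d$, and fix $a,\zeta>0$. With probability tending to one as $L\to\infty$, all opinions are within $a$ of $m$ from time $(\log L)^{1+\zeta}$ on, and they converge to a common limit.
\end{corollary}

Our last result verifies the criterion of Theorem~\ref{thm:dichotomy} for the classical initial law.

\begin{theorem}\label{thm:uniform}
Let the initial opinions be i.i.d.\ uniform on $[0,1]$. There is a constant $C_\mu$, depending only on $\mu$, such that in every dimension $d$ all opinions converge almost surely to $1/2$ whenever
\[
\theta>\min\Bigl\{\frac34-\frac{\mu}{1000},\ \frac12+\frac{C_\mu}{d}\Bigr\}.
\]
\end{theorem}

\paragraph{Proof overview.}
We follow the excess energy
\[
Y_t=\sum_x\ee^{-|x|/r(t)}\bigl(|X_t(x)|-k(t)\bigr)_+^2
\]
while the radius $r(t)$ shrinks and the level $k(t)$ rises. The central estimate is that, for a rapidly decreasing deterministic function $y$ and a very large $p$, the process $\exp(p\log(Y_t/y(t)))$ is a supermartingale until it exceeds one. Theorem~\ref{thm:local} follows by Markov's inequality.

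\medskip

For Theorem~\ref{thm:dichotomy}, we wrap $[-\eps,\eps]$ around a circle and send all other opinions to the point where its ends meet. The total energy dissipated per vertex is finite, so at late times the wrapped configuration is nearly constant at each scale up to $\sqrt t$. Conservation of the mean identifies the constant at the largest scale, and Theorem~\ref{thm:local} prevents it from drifting on the way down to a single vertex.

\medskip

Once blocking has stopped, the process is linear, and the dual moment generating function argument of~\cite{Kraizberg} becomes available. This gives the rate $t^{-d/4+o(1)}$. Theorem~\ref{thm:uniform} uses the weak correlation between neighbors in high dimension.

\section{Proof of the Main Results}

This section proves Theorems~\ref{thm:local} and~\ref{thm:dichotomy}. Constants $c,C$ may depend on $d,\mu,\theta,\eps$ and may change from line to line.

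\subsection{Bounding the Moments of the Excess Energy}

Let $X_0$ be deterministic with $\|X_0\|_\infty\le\theta-\eps$. Fix $a\in(0,\eps]$ and $A\ge d+2$. Given $1\le\rho\le R/3$ and $S\in[R^2,9R^2]$, put $T=S-9\rho^2$, and for $0\le t\le T$ define
\[
r(t):=\frac{\sqrt{S-t}}3,\qquad k(t):=\frac a2\Bigl(1-\frac{r(t)}R\Bigr),\qquad y(t):=\delta_1R^d\Bigl(\frac{r(t)}R\Bigr)^A,
\]
where $\delta_1$ is specified below. The radius decreases from $r(0)\in[R/3,R]$ to $r(T)=\rho$, and $0\le k(t)\le a/2$. Set
\[
Y_t:=\sum_x\ee^{-|x|/r(t)}\bigl(|X_t(x)|-k(t)\bigr)_+^2,\qquad
\tau:=\inf\{t\in[0,T]:Y_t>y(t)\},
\]
with $\inf\emptyset=\infty$.

\begin{proposition}\label{prop:moment}
There are $\delta_1>0$ and $r_0\ge1$, depending only on $d,\mu,\theta,\eps,a,A$, such that for $\rho\ge r_0$ and $p=\rho^2/r_0^2$,
\[
\E\Bigl[\Bigl(\frac{Y_{\tau\wedge T}}{y(\tau\wedge T)}\Bigr)^p\Bigr]\le\Bigl(\frac{Y_0}{y(0)}\Bigr)^p.
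\]
\end{proposition}

The proof is given in Section~\ref{sec:moment}, after the two theorems have been deduced.

\subsection{Local Tail Bound}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $a\le\eps$ and, by enlarging $C$, that $R$ is large. Choose $\gamma'\in(\gamma,1)$ and $A\ge d+2$ with $A(1-\gamma')>d$, and take $\rho=R^{\gamma'}$. For every $S\in[R^2,9R^2]$,
\[
Y_0\le\sum_x\ee^{-|x|/R}X_0(x)^2\le C\delta R^d,\qquad y(0)\ge3^{-A}\delta_1R^d.
\]
Fix $\delta$ so small that $Y_0/y(0)\le\ee^{-1}$. By right continuity, $Y_\tau\ge y(\tau)$ on $\{\tau\le T\}$. Proposition~\ref{prop:moment} thus gives $\Pr(\tau\le T)\le\ee^{-p}$. Outside an event of probability
\[
9R^2\exp(-R^{2\gamma'}/r_0^2)\le C\exp(-R^{2\gamma}),
\]
we therefore have $\tau=\infty$ for every integer $S\in[R^2,9R^2]$.

Given $t\in[R^2,4R^2]$, use $S=\lceil t+9\rho^2\rceil$. Then $t\le T$ and $r(t)\le2\rho$. Keeping only the term $x=0$ of $Y_t$, we obtain
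\[
\bigl(|X_t(0)|-a/2\bigr)_+^2\le y(t)\le\delta_1R^d(2\rho/R)^A\le a^2/4
\]
for large $R$, by the choice of $A$.
\end{proof}

\subsection{Dissipation and Local Averages}

We return to stationary ergodic initial opinions. Let
\[
q_t(e):=|\nabla_eX_t|\,\1_{\{e\text{ is open at time }t\}},\qquad \cD(t):=\sum_{i=1}^d\E\,q_t(\{0,\mathbf e_i\})^2.
\]
If $F$ is convex, a ring of an open edge with values $u\le w$ lowers $F(u)+F(w)$ by
\begin{equation}\label{eq:loss}
L_F(u,w)=L_F(w,u)=\int_u^w\min\{z-u,\,w-z,\,\mu(w-u)\}\,F''(dz).
\end{equation}
By stationarity we have the energy identity, which also underlies~\cite{HH},
\begin{equation}\label{eq:energy}
\frac d{dt}\E F(X_t(0))=-\sum_{i=1}^d\E\bigl[L_F(X_t(0),X_t(\mathbf e_i));\ \{0,\mathbf e_i\}\text{ is open}\bigr].
\end{equation}
In particular $\E X_t(0)=0$. For $F(u)=u^2$ the loss is $2\mu(1-\mu)(w-u)^2$, so
\begin{equation}\label{eq:finite}
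\int_0^\infty\cD(t)\,dt\le M^2/\mu.
\end{equation}

For $e=\{x,y\}$ write $\pi_r(e)=\min\{\pi_r(x),\pi_r(y)\}$. We have $\pi_r(x)\le Cr^{-d}\ee^{-|x|/r}$ and $|\nabla_e\pi_r|\le2\pi_r(e)/r$, as well as $\pi_{r/2}\le C\pi_r$ for $r\ge2$. We also use the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\Var_{\pi_r}(f)\le Cr^2\sum_e\pi_r(e)|\nabla_ef|^2.
\end{equation}
For $d=1$ this is Cheeger's inequality, since the lighter side of an edge $e$ has mass at most $Cr\pi_r(e)$. The general case follows because $\pi_r$ is a product measure.

\medskip

Fix an odd smooth function $\psi$ that increases strictly on $[-\eps,\eps]$ and equals $1$ on $[\eps,\infty)$. Define
\[
\Phi(u):=\exp(i\pi\psi(u)),\qquad P_r(t):=\pi_r(\Phi(X_t)).
\]
Then $\Phi(0)=1$, $\Phi(u)=-1$ for $|u|\ge\eps$, and $\Phi$ maps $(-\eps,\eps)$ homeomorphically onto the rest of the unit circle. By Remark~\ref{rem:blocked}, on \emph{every} edge,
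\begin{equation}\label{eq:gradphi}
|\nabla_e\Phi(X_t)|\le Cq_t(e).
\end{equation}
Since $\pi_r(|\Phi(X_t)-\Phi(b)|^2)\le2|P_r(t)-\Phi(b)|$ for real $b$, we also have the following two facts, uniformly in $r$ and in the configuration.
\begin{enumerate}[label=(P\arabic*)]
\item If $P_r(t)-\Phi(b)\to0$, with $b$ in a fixed compact subset of $(-\eps,\eps)$, then $\pi_r((X_t-b)^2)\to0$.
\item If $P_r(t)\to-1$, then $\liminf\pi_r(|X_t|)\ge\eps$.
\end{enumerate}

A \emph{cell} is a pair $(r,I)$, where $r\in\{1,2,4,\dots\}$ and $I=[nr^2,(n+1)r^2]$ for an integer $n\ge0$.

\begin{lemma}\label{lem:cells}
There are random variables $U(r,I)\ge0$, indexed by the cells, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $s,t\in I$, the quantities $1-|P_r(t)|$, $|P_r(s)-P_r(t)|$ and, if $r\ge2$, $|P_{r/2}(s)-P_r(t)|$ are at most $CU(r,I)$.
\item For each $r$, $\sum_I\E\,U(r,I)^2\le C$.
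\item Almost surely, $\sup\{U(r,I):r\ge1,\ I\subset[T,\infty)\}\to0$ as $T\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
D(r,I)=\int_I\sum_e\pi_r(e)q_t(e)^2\,dt,\qquad
H(r,I)=\sum_{(e,t)}\pi_r(e)\Bigl(q_{t-}(e)^2+\frac{q_{t-}(e)}r\Bigr),
\]
where the second sum is over the rings during $I$. By Cauchy--Schwarz, the compensator of $H$ is at most $D+C\sqrt D$. Let $N$ be $H$ minus its compensator, and put $U=\sqrt D+|N|$. Then
\begin{equation}\label{eq:DN}
\E D(r,I)\le\int_I\cD(t)\,dt,\qquad \E N(r,I)^2\le Cr^{-d}\int_I\cD(t)\,dt,
\end{equation}
and (ii) follows from~\eqref{eq:finite}.

\medskip

For (i) we may assume $U\le1$. A ring of $e$ changes each of the two values of $\Phi$ by $O(q)$, and their sum by $O(q^2)$, where $q=q_{t-}(e)$. It therefore changes $P_r$ by at most $C\pi_r(e)(q^2+q/r)$. The same bound holds for $P_{r/2}$. Both oscillate by at most $CH\le CU$ on $I$.

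There is a time $t^*\in I$ with $r^2\sum_e\pi_r(e)q_{t^*}(e)^2\le D$. At this time,~\eqref{eq:poincare} and~\eqref{eq:gradphi} give
\[
1-|P_r|^2=\Var_{\pi_r}(\Phi(X))\le CD,\qquad |P_{r/2}-P_r|^2\le\pi_{r/2}(|\Phi(X)-P_r|^2)\le CD.
\]
This proves (i).

\medskip

By~\eqref{eq:DN}, the sum of $N^2$ over all cells is almost surely finite. It remains to prove (iii) for $D$. Fix $\lambda>0$, $T$, and a power of two $r_*$, and consider only cells with $r\le r_*$ and $I\subset[T,\infty)$. Call $x$ \emph{bad} if, for one of these cells, the quantity $D(r,I)$ computed with $\pi_r$ centered at $x$ exceeds $\lambda$. For a cube $Q=rz+\{0,\dots,r-1\}^d$ with $z\in\Z^d$, let
\[
w(Q\times I)=\int_I\sum_{v\in Q}\sum_{i=1}^dq_t(\{v,v+\mathbf e_i\})^2\,dt.
\]
For an integer $j\ge1$, call $Q\times I$ \emph{$j$-heavy} if $w(Q\times I)>c\lambda j^{2d+2}r^d$. The weights decay exponentially. Thus, if $c$ is small, every bad vertex lies within distance $jr$ of the base of a $j$-heavy cylinder of side $r$, for some $j$.

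We may take this cylinder to be maximal among the $j$-heavy ones. The maximal $j$-heavy cylinders have disjoint interiors, and one of side $r$ accounts for at most $Cj^dr^d\le Cw(Q\times I)/(\lambda j^{d+2})$ vertices. Those accounting for vertices of $\{0,\dots,r_*-1\}^d$ lie within distance $Cjr_*$ of the origin. Counting bad vertices in this box and using stationarity, we get
\[
r_*^d\Pr(0\text{ is bad})\le\sum_{j\ge1}\frac{C(jr_*)^d}{\lambda j^{d+2}}\int_T^\infty\cD(t)\,dt.
\]
Letting $r_*\to\infty$ gives
\[
\Pr\Bigl(\sup_{r,\ I\subset[T,\infty)}D(r,I)>\lambda\Bigr)\le\frac C\lambda\int_T^\infty\cD(t)\,dt.
\]
The supremum is monotone in $T$, so it tends to zero almost surely.
\end{proof}

For $t\ge4$, let $R(t)$ be the power of two with $4R(t)^2\le t<16R(t)^2$.

\begin{lemma}\label{lem:top}
Almost surely, $P_{R(t)}(t)$ converges to a limit $z\in\{1,-1\}$. If $\E|X_T(0)|<\eps$ for some $T$, then $z=1$ almost surely.
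\end{lemma}

\begin{proof}
Let $F$ be convex and $1$-Lipschitz. A ring of $e$ raises $\pi_R(F(X))$ by at most $\pi_R(e)q_{t-}(e)/R$. Hence, for $T\le t\le16R^2$,
\[
\pi_R(F(X_t))\le\pi_R(F(X_T))+G_R,\qquad G_R:=\frac1R\sum_{(e,s):\,s\le16R^2}\pi_R(e)q_{s-}(e),
\]
where the sum is over rings. Put $\Delta_0=\int_0^1\cD$ and $\Delta_i=\int_{4^{i-1}}^{4^i}\cD$ for $i\ge1$. Splitting $G_R$ into its compensator and a martingale part, we find
\[
\|G_{2^j}\|_{L^2}\le C2^{-j}\int_0^{4^{j+2}}\sqrt{\cD(s)}\,ds+C2^{-j}\le C\sum_{i\le j+2}2^{i-j}\sqrt{\Delta_i}+C2^{-j}.
\]
By~\eqref{eq:finite} and Young's convolution inequality, the right side is square summable in $j$. So $G_{2^j}\to0$ almost surely.

The initial opinions and the clocks are jointly ergodic, and $\pi_R$ is a mixture of uniform measures on balls. The ergodic theorem gives $\pi_R(F(X_T))\to\E F(X_T(0))$ almost surely. Taking $F(u)=\pm u$ and $F(u)=|u|$, we conclude that
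\begin{equation}\label{eq:conserve}
\pi_{R(t)}(X_t)\to0,\qquad \limsup_{t\to\infty}\pi_{R(t)}(|X_t|)\le\E|X_T(0)|.
\end{equation}

By Lemma~\ref{lem:cells}, $|P_{R(t)}(t)|\to1$, and the jumps of $t\mapsto P_{R(t)}(t)$ tend to zero. If $\Phi(b)$ is a limit point with $|b|<\eps$, then (P1) and~\eqref{eq:conserve} force $b=0$. The only possible limit points are therefore $1$ and $-1$. A path with vanishing jumps cannot have both without having others, so it converges. The last assertion follows from (P2) and~\eqref{eq:conserve}.
\end{proof}

\subsection{Consensus or Polarization}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The main task is to show that $\Phi(X_t(0))\to z$ almost surely. Fix $\lambda\in(0,1)$.

\medskip

\emph{Step 1: exceptional pairs.} Let $\mathcal C=\{b:|\Phi(b)+1|\ge\lambda/8\}$, a compact subset of $(-\eps,\eps)$. Choose $a>0$ such that $|u-b|\le a$ implies $|\Phi(u)-\Phi(b)|\le\lambda/8$. The dynamics commutes with adding a constant. For $b\in\mathcal C$, Theorem~\ref{thm:local} therefore applies to $X-b$, with $\eps-\max_{\mathcal C}|b|$ in place of $\eps$ and with $\gamma=1/2$. Let $\delta$ be the resulting constant. By (P1) there is $\sigma\in(0,\lambda/8)$ such that the condition
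\begin{equation}\label{eq:flat}
|P_r(s)|\ge1-\sigma\quad\text{and}\quad P_r(s)/|P_r(s)|=\Phi(b)\ \text{ for some }b\in\mathcal C
\end{equation}
implies $\pi_r((X_s-b)^2)\le\delta$.

For a power of two $r$ and a multiple $s\ge0$ of $r^2$, let
\[
J(r,s)=\max\bigl\{|P_r(s)-P_{2r}(s')|:\ s'\in4r^2\Z_{\ge0},\ s-8r^2\le s'\le s\bigr\}.
\]
It is determined by the history up to time $s$. By Lemma~\ref{lem:cells}(i), it is at most $C$ times the sum of $U$ over at most three nearby cells of scale $2r$. Thus $\sum_s\E J(r,s)^2\le C$ for every $r$.

Call $(r,s)$ \emph{exceptional} if~\eqref{eq:flat} holds, $J(r,s)\ge\lambda/(20r)$, and $|X_u(0)-b|>a$ for some $u\in[s+r^2,s+4r^2]$. By the Markov property at time $s$ and Theorem~\ref{thm:local}, the expected number of exceptional pairs is at most
\[
\sum_rC_\lambda\ee^{-r}\sum_s\Pr\Bigl(J(r,s)\ge\frac\lambda{20r}\Bigr)\le C'_\lambda\sum_rr^2\ee^{-r}<\infty.
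\]
Almost surely there are only finitely many.

\medskip

\emph{Step 2: descending through the scales.} Suppose that $|\Phi(X_t(0))-z|>\lambda$ for a large $t$. For $0\le j\le j_*:=\log_2R(t)$, set
\[
t_j=(\lfloor t/4^j\rfloor-1)4^j,\qquad z_j=P_{2^j}(t_j).
\]
Then $4^j\le t-t_j<2\cdot4^j$ and $t_j\ge t/2$. By Lemmas~\ref{lem:cells} and~\ref{lem:top}, uniformly in $j$ as $t\to\infty$,
\[
|z_j|=1-o(1),\qquad |z_j-z_{j+1}|=o(1),\qquad z_{j_*}=z+o(1).
\]
Also $z_0=\Phi(X_t(0))+o(1)$, because $\pi_1(0)|\Phi(X_t(0))-P_1(t)|^2\le1-|P_1(t)|^2$.

The distances $|z_j-z|$ thus cross the interval $[\lambda/4,\lambda/2]$ in steps of size $o(1)$. The sum of $|z_j-z_{j+1}|$ over the indices with $|z_j-z|$ in this interval is at least $\lambda/4-o(1)$. Since $\sum_{j\ge0}\lambda2^{-j}/20=\lambda/10$, one of these indices satisfies
\[
J(2^j,t_j)\ge|z_j-z_{j+1}|\ge\lambda2^{-j}/20.
\]
For this $j$, the point $z_j/|z_j|$ is at distance between $\lambda/8$ and $5\lambda/8$ from $z$. Whether $z=1$ or $z=-1$, it equals $\Phi(b)$ for some $b\in\mathcal C$, and~\eqref{eq:flat} holds. Moreover $|\Phi(X_t(0))-\Phi(b)|>3\lambda/8$, so $|X_t(0)-b|>a$. Hence $(2^j,t_j)$ is exceptional. As $t_j\ge t/2$, this is impossible for large $t$. Since $\lambda$ was arbitrary, $\Phi(X_t(0))\to z$.

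\medskip

\emph{Step 3: the two alternatives.} By stationarity, $\Phi(X_t(x))$ converges to some $z(x)\in\{1,-1\}$ for every $x$. By~\eqref{eq:finite} and~\eqref{eq:gradphi}, $\int_0^\infty|\nabla_e\Phi(X_t)|^2dt<\infty$ almost surely, so neighbors have the same limit. By ergodicity, the common value $z$ is deterministic.

If $z=1$, then $X_t(x)\to0$, which is (a). If $z=-1$, then $\liminf_t|X_t(x)|\ge\eps$. The squared jumps of $X_t(x)$ are summable by~\eqref{eq:finite}, so its sign is eventually constant. The event that all vertices have final sign $+$ is translation invariant. It cannot have probability one, by Fatou's lemma and $\E X_t(0)=0$, so it has probability zero. The same holds for the sign $-$, which gives (b).

Finally, (a) implies $\E|X_t(0)|\to0$, and the converse direction of the criterion is in Lemma~\ref{lem:top}.
\end{proof}

\subsection{Proof of the Moment Bound}\label{sec:moment}

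We first work with a fixed configuration $X$ satisfying $\|X\|_\infty\le\theta-\eps$. Given $r\ge1$, $k\in[0,\eps/2]$ and $\kappa\in(0,\eps]$, put
\[
g_x=(|X(x)|-k)_+,\qquad h_x=\min\{g_x,\eps/2\},\qquad \varphi_x=\ee^{-|x|/r},\qquad \varphi_{\{x,y\}}=\min\{\varphi_x,\varphi_y\},
\]
and
\[
Y=\sum_x\varphi_xg_x^2,\qquad Z=\sum_x\varphi_x\Bigl(\frac{|x|}rg_x^2+\kappa g_x\Bigr),\qquad \mathcal E=r^2\sum_e\varphi_e(\nabla_eh)^2.
\]
The term $Z$ will be gained from moving the radius and the level, and $\mathcal E$ from the averaging. Together they dominate any prescribed multiple of a small $Y$.

\begin{lemma}\label{lem:coercive}
For every $K\ge2$ there is $\delta_0>0$, depending only on $K$ and $d$, such that if $r\ge K$ and $Y\le\delta_0\kappa^2r^d$, then
\[
Y\le\frac CK(Z+\mathcal E),
\]
where $C$ does not depend on $K$.
\end{lemma}

\begin{proof}
The vertices with $|x|>Kr$ or $g_x\le\kappa/K$ contribute at most $Z/K$ to $Y$. Let $f=(h-\kappa/(2K))_+$. At each remaining vertex $h_x\ge\kappa/K$, and so $f_x\ge h_x/2\ge\eps g_x/(4\theta)$.

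Tile $\Z^d$ by cubes with $\ell=\lfloor r/K\rfloor\ge r/(2K)$ vertices on a side. If a cube $Q$ meets $\{|x|\le Kr\}$, then $\varphi\ge\ee^{-K-d}$ on $Q$. The number of vertices of $Q$ with $f>0$ is then at most
\[
\ee^{K+d}(2K/\kappa)^2Y\le4K^2\ee^{K+d}\delta_0r^d\le\ell^d/2,
\]
provided $\delta_0$ is small. As $f$ vanishes on half of $Q$, the Poincar\'e inequality for the cube gives
\[
\sum_{x\in Q}f_x^2\le C\ell^2\sum_{e\subset Q}(\nabla_ef)^2\le\frac{Cr^2}{K^2}\sum_{e\subset Q}(\nabla_eh)^2.
\]
The weight $\varphi$ varies by a factor of at most $\ee^d$ on $Q$. Summing over the cubes shows that the remaining vertices contribute at most $C\mathcal E/K^2$.
\end{proof}

Let $Y^e$ denote the value of $Y$ after a ring of $e$. The next statement is the counterpart of the one-step inequality of~\cite{Kraizberg}.

\begin{proposition}\label{prop:one-step}
For every $B>0$ there are $\delta_0>0$ and $r_0\ge1$ such that, if $1\le p\le r^2/r_0^2$ and $0<Y\le\delta_0\kappa^2r^d$, then
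\[
\sum_e\Bigl[\Bigl(\frac{Y^e}Y\Bigr)^p-1\Bigr]\le\frac p{r^2}\Bigl(\frac Z{18Y}-B\Bigr).
\]
\end{proposition}

\begin{proof}
Let $e=\{x,y\}$ be open, and write $w=g_x-g_y$ and $G=\max\{g_x,g_y\}$. Since $u\mapsto(|u|-k)_+$ is convex, the new values of $g$ are at most $g_x-\mu w$ and $g_y+\mu w$. The two numbers
\[
(g_x-\mu w)^2-g_x^2,\qquad (g_y+\mu w)^2-g_y^2
\]
have sum $-2\mu(1-\mu)w^2\le-\mu w^2$, and each has absolute value at most $2\mu|w|G$. Using $|\nabla_e\varphi|\le2\varphi_e/r$, we get
\[
Y^e-Y\le\mu\varphi_e\Bigl(-w^2+\frac{4|w|G}r\Bigr)\le\mu\varphi_e\Bigl(-\frac{w^2}2+\frac{8G^2}{r^2}\Bigr).
\]
Since $|\nabla_eh|\le|w|$, it follows that
\begin{equation}\label{eq:jump}
\frac{Y^e}Y\le1-\alpha_e+\beta_e,\qquad
\alpha_e:=\frac{\mu\varphi_e(\nabla_eh)^2}{2Y},\qquad
\beta_e:=\frac{4(\varphi_xg_x^2+\varphi_yg_y^2)}{r^2Y}.
\end{equation}
If $e$ is blocked, then $h_x=h_y=\eps/2$ by Remark~\ref{rem:blocked}. In this case $\alpha_e=0$ and $Y^e=Y$, so~\eqref{eq:jump} holds as well.

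We have $\sum_e\beta_e=8d/r^2$, and $p\beta_e\le4/r_0^2\le1$ when $r_0\ge2$. Therefore
\[
\Bigl(\frac{Y^e}Y\Bigr)^p-1\le\ee^{p\beta_e-p\alpha_e}-1\le(\ee^{p\beta_e}-1)-(1-\ee^{-p\alpha_e})\le2p\beta_e-(1-\ee^{-p\alpha_e}).
\]
The function $1-\ee^{-u}$ is subadditive and at least $\frac12\min\{1,u\}$. Summing over the edges gives
\[
\sum_e\Bigl[\Bigl(\frac{Y^e}Y\Bigr)^p-1\Bigr]\le\frac p{r^2}\Bigl(16d-\min\Bigl\{\frac{r^2}{2p},\ \frac{\mu\mathcal E}{4Y}\Bigr\}\Bigr).
\]
Choose $K$, and with it $\delta_0$, so that Lemma~\ref{lem:coercive} gives $\mu(Z+\mathcal E)\ge18(16d+B)Y$. Then choose $r_0\ge K$ with $r_0^2\ge2(16d+B)$. Both terms in the minimum are now at least $16d+B-Z/(18Y)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
Take $\delta_0$ and $r_0$ from Proposition~\ref{prop:one-step} with $B=A/18$, and set $\delta_1=\delta_0a^2$. At time $t$, use the notation above with $r=r(t)$, $k=k(t)$ and $\kappa=ar/R$. Since $r'=-1/(18r)$ and $k'=\kappa/(36r^2)$, the derivative of $Y$ at a fixed configuration and the derivative of $y$ are
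\[
\partial_tY=-\frac Z{18r^2},\qquad y'=-\frac A{18r^2}\,y.
\]
For $t<\tau$ we have $Y_t\le y(t)\le\delta_1r^d(r/R)^2=\delta_0\kappa^2r^d$, because $A\ge d+2$. Also $1\le p\le r^2/r_0^2$. When $Y_t>0$, the drift of $(Y_t/y(t))^p$ is therefore
\[
\Bigl(\frac{Y}{y}\Bigr)^p\Bigl(\sum_e\Bigl[\Bigl(\frac{Y^e}Y\Bigr)^p-1\Bigr]-\frac{pZ}{18r^2Y}+\frac{pA}{18r^2}\Bigr)\le0.
\]
When $Y_t=0$, the drift is zero. The process is bounded on $[0,T]$, and its jump at $e$ is at most a constant times $\varphi_e$, which is summable. Dynkin's formula thus applies up to $\tau\wedge T$ and gives the result.
\end{proof}

\section{Additional Proofs}

The initial opinions are now i.i.d. Let $\mathcal B(x,\ell,t)$ be the event that some self-avoiding path of $\ell$ edges starting from $x$ rings at decreasing times in $[0,t]$. A union bound gives
\begin{equation}\label{eq:cone}
\Pr(\mathcal B(x,\ell,t))\le\frac{(2dt)^\ell}{\ell!}\le\Bigl(\frac{2\ee dt}\ell\Bigr)^\ell,
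\end{equation}
which is at most $\ee^{-\ell}$ for $\ell\ge20dt$. Outside this event, $X_t(x)$ equals the value $X_t^\ell(x)$ obtained by running the model only in the ball of radius $\ell$ around $x$. Both the event and $X_t^\ell(x)$ are determined by the opinions and clocks in that ball.

\subsection{The Rate of Consensus and the Torus}

Suppose that each $W(x)$ is determined by the data in the ball of radius $\ell$ around $x$, and that $|W(x)|\le b$. Split $\Z^d$ into residue classes modulo $2\ell+1$, within which the variables are independent. H\"older's inequality and Hoeffding's lemma give, for summable $\xi$,
\begin{equation}\label{eq:mgf}
\E\exp\bigl(\ip{\xi}{W-\E W}\bigr)\le\exp\Bigl(\tfrac12b^2(2\ell+1)^d\|\xi\|_2^2\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Take $\delta$ from Theorem~\ref{thm:local}. By Corollary~\ref{cor:weakstrong} and Theorem~\ref{thm:dichotomy}, there is $T$ with $\E X_T(0)^2\le\delta/4$. For a large fixed $\ell$, the variables
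\[
W(x)=X_T^\ell(x)^2+M^2\1_{\mathcal B(x,\ell,T)}\ge X_T(x)^2
\]
have mean at most $\delta/2$. Since $\|\pi_R\|_2^2\le CR^{-d}$, Chernoff's inequality and~\eqref{eq:mgf} give $\Pr(\pi_R(X_T^2)>\delta)\le\exp(-cR^d)$. For $t\ge T+1$, apply Theorem~\ref{thm:local} from time $T$ with $R=2^j\sqrt{t-T}$, and sum over $j\ge0$. As $d\ge2$, this proves the first assertion.

\medskip

For the second, fix $\zeta\in(0,1/2)$, let $n$ be a large integer, and put $s=n^\zeta$. Call an event \emph{negligible} if its probability decays faster than every power of $n$. By the first assertion with $a=\theta/2$, outside a negligible event no edge within distance $20dn$ of the origin is blocked after time $s$. By~\eqref{eq:cone}, outside another negligible event, $X_n(0)$ is then unchanged if the threshold is ignored during $[s,n]$.

Without a threshold, a ring of $\{x,y\}$ acts by the symmetric matrix $I-\mu(\1_x-\1_y)(\1_x-\1_y)^{\mathsf T}$. Transposing, as in~\cite{Haggstrom,Kraizberg}, we get
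\[
X_n(0)=\ip{\xi}{X_s}\quad\text{outside a negligible event}.
\]
Here $\xi$ is a probability vector independent of $X_s$. It is distributed as $\xi_{n-s}$, where $(\xi_t)$ is the linear averaging process started from $\1_0$.

Let $Q_t=\|\xi_t\|_2^2$. A ring of $e$ lowers $Q_t$ by at least $\mu(\nabla_e\xi_t)^2$. Nash's inequality~\cite{Nash} on $\Z^d$ states that $\|f\|_2^{2+4/d}\le C\|f\|_1^{4/d}\sum_e(\nabla_ef)^2$. Since $\|\xi_t\|_1=1$, for every $p\ge1$ we obtain
\[
\frac d{dt}\E Q_t^p\le-\mu\,\E\Bigl[Q_t^{p-1}\sum_e(\nabla_e\xi_t)^2\Bigr]\le-c\,\E Q_t^{p+2/d}\le-c\,(\E Q_t^p)^{1+2/(dp)}.
\]
Thus $\E Q_t^p\le C_pt^{-dp/2}$, and the event $\|\xi\|_2^2>n^{-d/2+\zeta}$ is negligible.

Take $\ell=\lceil20ds\rceil$. By~\eqref{eq:cone}, both $\E|\ip{\xi}{X_s-X_s^\ell}|$ and $|\E X_s^\ell(0)|$ are at most $2M\ee^{-\ell}$. Applying~\eqref{eq:mgf} to $W=X_s^\ell$, conditionally on $\xi$, shows that the event
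\[
|X_n(0)|>n^{-d/4+(d+1)\zeta}
\]
is negligible. By a union bound, the same is true simultaneously at all vertices with $|x|\le n^\zeta$. Outside a negligible event, the values $X_t(0)$ for $t\in[n,n+1]$ are convex combinations of $X_n(x)$ over these vertices, by the path estimate~\eqref{eq:cone}. The Borel--Cantelli lemma completes the proof, since $\zeta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
We may assume $a\le\theta/2$. Put $t=(\log L)^{1+\zeta}$ and $\ell=\lceil20dt\rceil$, and choose $\gamma<1$ with $\gamma(1+\zeta)>1$. For large $L$, balls of radius $\ell$ in the torus and in $\Z^d$ are isomorphic. By~\eqref{eq:cone} and Theorem~\ref{thm:rate}, a given vertex of the torus has $|X_t|>a$ with probability at most $C\exp(-t^\gamma)+\ee^{-\ell}=o(L^{-d})$. So, with probability tending to one, $\|X_t\|_\infty\le a$. This bound persists, and no edge is blocked again. The process is then linear averaging on a finite connected graph, which converges almost surely to a constant (see~\cite{GV}).
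\end{proof}

\subsection{Uniform Opinions}

Here $X_0$ is uniform on $[-1/2,1/2]$, $\theta=1/2+\eps$, and constants do not depend on $d$ or $\eps$. Write $(V,V')=(X_t(0),X_t(\mathbf e_1))$. The law of this pair is invariant under exchanging the coordinates and under changing both signs. The following lemma is an analogue, for short times, of the correlation bounds for local algorithms on trees~\cite{BSV}.

\begin{lemma}\label{lem:corr}
For every $\alpha\in(0,1)$ there is $\beta>0$ such that the following holds for all large $d$ and all $t\le\beta$. If $|f|\le1$ and $\Var f(V)\ge\ee^{-\beta d}$, then for every bounded $g$,
\[
|\Cov(g(V),f(V'))|\le\alpha\sqrt{\Var g(V)\,\Var f(V)}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the average of the $2d$ unit translations, a self-adjoint operator on $L^2$ of the underlying probability space. Let $F=f(V)-\E f(V)$. By lattice symmetry the covariance equals $\ip{g(V)-\E g(V)}{\mathcal KF}$, so it suffices to show $\|\mathcal KF\|\le\alpha\|F\|$.

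Put $\ell=\lfloor\alpha^4d/64\rfloor$ and $n=4\ell$. A simple random walk can be within distance $2\ell$ of the origin after $n$ steps only if at least $\ell$ steps decrease its norm. Each step does so with conditional probability at most $n/(2d)$. This event therefore has probability at most $2^n(n/2d)^\ell\le(\alpha^4/2)^\ell$.

For $|x|>2\ell$, the variables $X_t^\ell(0)$ and $X_t^\ell(x)$ are independent. By~\eqref{eq:cone}, for $\beta$ small enough in terms of $\alpha$,
\[
|\Cov(f(X_t(0)),f(X_t(x)))|\le8(2\ee d\beta/\ell)^\ell\le(\alpha^4/2)^\ell\ee^{-\beta d}.
\]
Hence $\ip F{\mathcal K^nF}\le2(\alpha^4/2)^\ell\|F\|^2\le\alpha^n\|F\|^2$. Since $n$ is even, Jensen's inequality for the spectral measure of $F$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $s(t)=\E|X_t(0)|$, which is nonincreasing by~\eqref{eq:energy}, and let $\nu=\mu/1000$. By Theorem~\ref{thm:dichotomy}, it suffices to find a time at which $s(t)<\eps$.

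For $t\le1/(2d)$, with probability at least $\ee^{-2}$ no edge at $0$ or $\mathbf e_1$ has rung, and then $V,V'$ are independent uniform variables. With conditional probability $1/32$ they have opposite signs and absolute values in $[1/8,1/4]$. In that case the edge is open, and the loss~\eqref{eq:loss} for $F(u)=|u|$ is at least $\mu/2$. Thus
\begin{equation}\label{eq:initial}
s\Bigl(\frac1{2d}\Bigr)\le\frac14-\frac{\mu}{128\ee^2}\le\frac14-\nu,
\end{equation}
which proves the theorem for $\theta>3/4-\nu$. By enlarging $C_\mu$, we may now assume that $d$ is large and $\eps\ge1/d$.

\medskip

Take $\beta$ from Lemma~\ref{lem:corr} with $\alpha=\nu^2$, and suppose that $s(\beta)\ge\eps$. Fix $t\in[1/(2d),\beta]$, and write $s=s(t)$, $k=\nu s/16$ and $q=q_t(\{0,\mathbf e_1\})$. We claim that
\begin{equation}\label{eq:gamma}
\Gamma:=\E\bigl[\min\{q,k\}^2;\ \min\{|V|,|V'|\}\le2s\bigr]\ge\nu^2k^2s.
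\end{equation}
Let $b=s/(1-4\nu)$. By~\eqref{eq:initial}, $b\le\min\{1/4,2s\}$, and Markov's inequality gives $\Pr(|V|\le b)\ge4\nu$. One of two cases must therefore occur.

\medskip

\emph{Case 1: $\Pr(k<|V|\le b)\ge2\nu$.} The events $\{k<V\le b\}$ and $\{k<-V'\le b\}$ each have probability in $[\nu,1/2]$. By Lemma~\ref{lem:corr}, they occur together with probability at least $\nu^2/2$. The edge is then open and $q\ge k$, which gives~\eqref{eq:gamma}.

\medskip

\emph{Case 2: $\Pr(|V|\le k)\ge2\nu$.} Let $f(u)=\min\{(|u|-k)_+,k\}$. As $|V|\le1/2$, we have $\Pr(|V|>2k)\ge2(s-2k)\ge s$. Since $f(V)$ vanishes with probability at least $2\nu$,
\[
\Var f(V)\ge2\nu\,\E f(V)^2\ge2\nu k^2s.
\]
For large $d$ we have $2\nu s\ge2\nu/d\ge\ee^{-\beta d}$, so Lemma~\ref{lem:corr} applies to $f/k$ and yields
\[
\E(f(V)-f(V'))^2\ge2(1-\alpha)\Var f(V)\ge2\nu k^2s.
\]
If $f(V)\ne f(V')$, one endpoint has absolute value below $2k$. Open edges thus contribute at most $\Gamma$ to the left side. On a blocked edge, the other endpoint has absolute value above $1/2-2k$. By~\eqref{eq:energy}, for $0<u\le1/4$,
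\[
\Pr(|V|>\tfrac12-u)\le u^{-1}\,\E\bigl(|X_0(0)|-\tfrac12+2u\bigr)_+=4u.
\]
Blocked edges therefore contribute at most $16k^3=\nu k^2s$. So $\Gamma\ge\nu k^2s$, and~\eqref{eq:gamma} follows.

\medskip

Now let $\sigma>0$ and $F_\sigma(u)=\sqrt{u^2+\sigma^2}$, and suppose that $s\in[\sigma,2\sigma]$. We have $F_\sigma''\ge c/\sigma$ on $[-5\sigma,5\sigma]$. On the event in~\eqref{eq:gamma}, restrict the integral~\eqref{eq:loss} to the segment of length $\min\{q,k\}/2$ next to the endpoint of smaller absolute value. This shows that the loss is at least $c\min\{q,k\}^2/\sigma$. By~\eqref{eq:energy} and~\eqref{eq:gamma},
\[
-\frac d{dt}\E F_\sigma(X_t(0))\ge\frac{cd\,\Gamma}\sigma\ge c'd\sigma^2.
\]
At such times $0\le\E F_\sigma(X_t(0))\le3\sigma$. Hence, during $[1/(2d),\beta]$, the function $s(t)$ spends time at most $C/(d\sigma)$ in $[\sigma,2\sigma]$. Summing over $\sigma=2^j\eps$, $j\ge0$, gives
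\[
\beta-\frac1{2d}\le\frac{2C}{d\eps}.
\]
This is false when $\eps>C_\mu/d$ with $C_\mu$ large. Thus $s(\beta)<\eps$, as required.
\end{proof}

\section{Further Discussion}

The value of the threshold in a fixed dimension $d\ge2$ is not determined by these results. For $\theta>1/2$, Theorem~\ref{thm:dichotomy} reduces consensus to the inequality $\E|\eta_T(0)-1/2|<\theta-1/2$ at a single finite time. By~\eqref{eq:cone}, whenever this inequality is true it can be verified from the model on a finite box. The difficulty is to establish it for $\theta$ arbitrarily close to $1/2$.

\medskip

Our arguments say nothing about $\theta\le M$. In that range an opinion near the mean can be blocked, so Remark~\ref{rem:blocked} is no longer available. For $\theta<M$ one expects that weak consensus fails, which would make the equivalence of the two notions trivial there.

\medskip

Finally, the lattice enters through polynomial volume growth, the Poincar\'e inequality and stationarity. It would be worth extending the local tail bound to supercritical percolation clusters, where weak consensus was also studied in~\cite{HH}. Whether weak consensus can occur without strong consensus on some other graph of bounded degree is left open.

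\begin{thebibliography}{99}

\bibitem{BSV}
\'A.~Backhausz, B.~Szegedy, and B.~Vir\'ag,
Ramanujan graphings and correlation decay in local algorithms,
\emph{Random Structures \& Algorithms} \textbf{47} (2015), 424--435.

\bibitem{CKN}
L.~Caffarelli, R.~Kohn, and L.~Nirenberg,
Partial regularity of suitable weak solutions of the Navier--Stokes equations,
\emph{Communications on Pure and Applied Mathematics} \textbf{35} (1982), 771--831.

\bibitem{Deffuant}
G.~Deffuant, D.~Neau, F.~Amblard, and G.~Weisbuch,
Mixing beliefs among interacting agents,
\emph{Advances in Complex Systems} \textbf{3} (2000), 87--98.

\bibitem{DeGiorgi}
E.~De Giorgi,
Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari,
\emph{Memorie della Accademia delle Scienze di Torino} (3) \textbf{3} (1957), 25--43.

\bibitem{EPP}
D.~Elboim, Y.~Peres, and R.~Peretz,
The edge-averaging process on graphs with random initial opinions,
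arXiv:2504.19942 (2025).

\bibitem{Fortunato}
S.~Fortunato,
Universality of the threshold for complete consensus for the opinion dynamics of Deffuant et al.,
\emph{International Journal of Modern Physics C} \textbf{15} (2004), 1301--1307.

\bibitem{GHH}
N.~Gantert, M.~Heydenreich, and T.~Hirscher,
Strictly weak consensus in the uniform compass model on $\Z$,
arXiv:1904.12705 (2019).

\bibitem{GV}
N.~Gantert and T.~Vilkas,
The averaging process on infinite graphs,
arXiv:2408.06859 (2024).

\bibitem{Haggstrom}
O.~H\"aggstr\"om,
A pairwise averaging procedure with application to consensus formation in the Deffuant model,
\emph{Acta Applicandae Mathematicae} \textbf{119} (2012), 185--201.

\bibitem{HH}
O.~H\"aggstr\"om and T.~Hirscher,
Further results on consensus formation in the Deffuant model,
\emph{Electronic Journal of Probability} \textbf{19} (2014), no.~19, 1--26.

\bibitem{Water}
O.~H\"aggstr\"om and T.~Hirscher,
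Water transport on infinite graphs,
arXiv:1803.05907 (2018).

\bibitem{Kraizberg}
D.~Kraizberg,
Dynamic averaging on regular graphs,
arXiv:2607.00966 (2026).

\bibitem{Lanchier}
N.~Lanchier,
The critical value of the Deffuant model equals one half,
\emph{ALEA, Latin American Journal of Probability and Mathematical Statistics} \textbf{9} (2012), 383--402.

\bibitem{LanchierLi}
N.~Lanchier and H.-L.~Li,
Probability of consensus in the multivariate Deffuant model on finite connected graphs,
arXiv:2005.13141 (2020).

\bibitem{Nash}
J.~Nash,
Continuity of solutions of parabolic and elliptic equations,
\emph{American Journal of Mathematics} \textbf{80} (1958), 931--954.

\end{thebibliography}
\end{document}
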